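\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[breaklinks]{hyperref}

\newcommand{\aw}{\mathfrak{aw}}
\newcommand{\saw}{\mathfrak{saw}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Askey--Wilson algebras, the special algebra $\saw(n)$\\ and its central relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
The diagonal centralizer of $U(\slt)$ in $U(\slt)^{\otimes n}$ is known to be a quotient of the Racah algebra $R(n)$ by central elements. The $q$-deformation of this theorem is proved for every $n$ and every $q$ with $q^4\neq1$. The special Askey--Wilson algebra $\saw(n)$ is shown to be the quotient of the higher rank Askey--Wilson algebra $\aw(n)$ by $\binom n3+\binom n4$ explicit central elements. This number is optimal, in the quantum and in the classical case. A question of Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy is thus answered. Their second question, whether the Casimir elements already give all the relations, has a negative answer for every $n\geq4$. For $q^8\neq1$, the quotient by the Casimir elements is the product of $\saw(n)$ with $2^n\sum_{t\geq4}\binom nt$ copies of the ground field.
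\\[.5em]
\noindent{\bf Keywords:} Askey--Wilson algebra, Racah algebra, centralizer, skein algebra, second fundamental theorem, exceptional characters.
\end{abstract}
\hrule

\section{Introduction}

Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} proved that the diagonal centralizer $Z_n(\slt)\subset U(\slt)^{\otimes n}$ is the quotient of the Racah algebra $R(n)$ by central elements indexed by the subsets of $\{1,\dots,n\}$ of size three and four. They proposed to deform this presentation to $U_q(\slt)$. Our main result, Theorems \ref{thm:main} and \ref{thm:optimal}, is such a deformation:
\begin{center}
\textit{The algebra $\saw(n)$ is the quotient of $\aw(n)$ by the $\binom n3+\binom n4$ central elements\\ \eqref{eq:w}--\eqref{eq:x}, and no smaller set of relations is sufficient.}
\end{center}
Here $\aw(n)$ is the deformation of $R(n)$ defined in \cite{CFPR}. The special algebra $\saw(n)$ deforms $Z_n(\slt)$. It is the skein algebra of the sphere with $n+1$ punctures, and for generic $q$ it is the algebra generated by the intermediate Casimir elements of $U_q(\slt)^{\otimes n}$ \cite{CL}.

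Two questions about the surjection $\aw(n)\to\saw(n)$ are left open in \cite{CFPR}. Is its kernel generated by central elements? Is it generated by the Casimir elements, which come from the Casimir element of $\aw(3)$ through coproducts and automorphisms? The first answer is yes. The second is no as soon as $n\geq4$, and Theorem \ref{thm:casimir} describes exactly what the Casimir relations miss when $q^8\neq1$.

\subsection{On the Askey--Wilson and skein algebras}

The skein algebra of the four-punctured sphere was presented by Bullock and Przytycki \cite{BP}. It is the quotient of $\aw(3)$ by one Casimir element. Cooke and Lacabanne \cite{CL} gave a presentation of $\saw(4)$. It was used in \cite{CFPR} to check that the kernel is centrally generated for $n=4$. Another description of $\aw(n)$ is given in \cite{WY}.

For arbitrary $n$, Chen \cite{Chen} proved that the relations among the standard generators of the skein algebra follow from those of degree at most six, supported on at most six holes. He made them explicit in a sequel. That presentation does not determine the kernel of $\aw(n)\to\saw(n)$, and we do not use it. In ours, each relation added to $\aw(n)$ is central and involves at most four indices, as in the classical theorem.

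The guiding idea comes from Luo \cite{Luo}, who reconstructed $SL_2$ characters from their restrictions to four-holed spheres and one-holed tori. He found that the reconstruction fails in genus zero for finitely many \emph{exceptional trace functions}, sixteen of them on the five-holed sphere. Theorem \ref{thm:casimir} is a quantum version of his genus zero result, at the level of algebras instead of points. The induction on intersection numbers in Proposition \ref{prop:four} adapts a classical surgery argument of Lickorish and Luo.

\subsection{Outline}

Section \ref{sec:algebras} recalls the two algebras and presents $\aw(n)$ by simple closed curves. This step relies on the braid group automorphisms of \cite{CFPR}. In Section \ref{sec:central}, a central element is attached to any four disjoint sets of punctures, and these elements are shown to generate the kernel. The main theorem and its optimality are proved in Section \ref{sec:main}. The quotient by the Casimir elements is computed in Section \ref{sec:casimir}. Some remarks conclude the paper.

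\section{The higher rank Askey--Wilson algebras}\label{sec:algebras}

We fix $n\geq3$. The ground field $\kk$ is either $\mathbb C(q)$, or $\mathbb C$ with $q\neq0$ and $q^4\neq1$. We set
\[
d=q+q^{-1},\qquad [A,B]_q=\frac{qAB-q^{-1}BA}{q-q^{-1}} .
\]

\subsection{The algebra $\aw(n)$}

An \emph{interval} is a non-empty set $[a,b]$ of consecutive integers in $\{1,\dots,n\}$, and juxtaposition denotes union. A sequence of disjoint intervals is \emph{consecutive} if it is increasing or decreasing and each term is adjacent to the next. Given elements $C_I$ indexed by intervals, put
\begin{equation}\label{eq:hole}
C_{I,J}=-[C_{IH},C_{HJ}]_q+C_IC_J+C_HC_{IHJ}\qquad\text{for $(I,H,J)$ consecutive.}
\end{equation}

\begin{defi}[\cite{CFPR}]
The algebra $\aw(n)$ has generators $C_I$ indexed by the intervals. Two generators commute if their intervals are disjoint or nested. The other relations are
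\begin{subequations}\label{eq:defaw}
\begin{align}
C_{I_1I_2}&=-[C_{I_2I_3},C_{I_1,I_3}]_q+C_{I_1}C_{I_2}+C_{I_3}C_{I_1I_2I_3},\label{eq:aw3}\\
C_{I_1,I_4}&=-[C_{I_1,I_3},C_{I_3I_4}]_q+C_{I_1}C_{I_4}+C_{I_3}C_{I_1,I_3I_4},\label{eq:aw4}
\end{align}
\end{subequations}
for all consecutive sequences $(I_1,I_2,I_3)$ and $(I_1,I_2,I_3,I_4)$ respectively.
\end{defi}

We use two results of \cite{CFPR}. The first \cite[Section 2.2]{CFPR} is the relation
\begin{equation}\label{eq:known}
C_{I_1,I_3I_4}=-[C_{I_1I_2I_3},C_{I_4,I_2}]_q+C_{I_4}C_{I_1,I_3}+C_{I_2}C_{I_1I_2I_3I_4}
\end{equation}
for consecutive $(I_1,I_2,I_3,I_4)$. The second \cite[Section 3]{CFPR} is the existence of automorphisms $r_1,\dots,r_{n-1}$ satisfying the braid relations and acting as follows. The automorphism $r_i$ fixes $C_I$ if $I$ contains both or neither of $i,i+1$. For $a\leq i<b$,
\begin{equation}\label{eq:r}
r_i(C_{[a,i]})=C_{[a,i-1],i+1},\quad
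r_i(C_{[i+1,b]})=C_{[i+2,b],i},\quad
r_i^{-1}(C_{[i+1,b]})=C_{i,[i+2,b]},
\end{equation}
where an empty interval is omitted from an index.

\subsection{The special algebra $\saw(n)$}

Let $\Sigma$ be the sphere with set of punctures $\cP=\{0,1,\dots,n\}$. The puncture $i\geq1$ is the point $i$ of the real axis, and $0$ is at infinity. A \emph{curve} is a simple closed curve in $\Sigma$, and a \emph{multicurve} is a disjoint union of curves. We write $i(\alpha,\beta)$ for the geometric intersection number, which is even.

The algebra $\saw(n)$ is the Kauffman bracket skein algebra of $\Sigma$. The isotopy classes of multicurves without contractible component form a basis \cite{SW}, and a contractible curve equals $-d$. The product $ab$ is the \emph{state sum}: put $a$ above $b$ and add up all smoothings of the crossings, with weights $q^{\pm1/2}$. The weight $q^{1/2}$ goes to the smoothing that joins the two sectors swept by the upper strand when it turns clockwise. Only integer powers of $q$ occur.

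Two curves meeting twice cut the sphere into four discs $R_1,\dots,R_4$, in cyclic order. Their state sum is
\begin{equation}\label{eq:two}
\alpha\beta=q\,(\alpha*\beta)+q^{-1}(\beta*\alpha)+\partial R_1\,\partial R_3+\partial R_2\,\partial R_4 ,
\end{equation}
which defines the curve $\alpha*\beta$.

For generic $q$, and after extending scalars, $\saw(n)$ is isomorphic to the subalgebra of $U_q(\slt)^{\otimes n}$ generated by the intermediate Casimir elements \cite[Theorem 1.1]{CL}. See also \cite{BR} for its description as an algebra of $U_q(\slt)$-invariants. These facts are not used in the proofs.

\subsection{A presentation of $\aw(n)$ by curves}

\begin{defi}
The algebra $\cA$ has one generator $X_\gamma$ for each isotopy class of curves, subject to the following relations: $X_\gamma=-d$ if $\gamma$ is contractible, disjoint curves commute, and \eqref{eq:two} holds whenever $i(\alpha,\beta)=2$. We put $C_\gamma=-X_\gamma/d$.
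\end{defi}

Since $q^2\neq q^{-2}$, the relations \eqref{eq:two} for all ordered pairs are equivalent to the relations
\begin{equation}\label{eq:AW}
C_{\alpha*\beta}=-[C_\alpha,C_\beta]_q+C_{\partial R_1}C_{\partial R_3}+C_{\partial R_2}C_{\partial R_4}
\end{equation}
for all ordered pairs. The mapping class group of $\Sigma$ acts on $\cA$.

Let $\gamma_I$ be the round curve enclosing an interval $I$. For non-adjacent disjoint intervals, let $\gamma_{I,J}$ be the curve enclosing $I\cup J$ that passes below the intermediate punctures if $I<J$, and above them if $I>J$.

\begin{prop}\label{prop:curves}
The assignment $C_I\mapsto C_{\gamma_I}$ defines an isomorphism $\iota:\aw(n)\to\cA$.
\end{prop}

\begin{proof}
For consecutive sequences we have
\[
\gamma_{IH}*\gamma_{HJ}=\gamma_{I,J},\qquad \gamma_{I_2I_3}*\gamma_{I_1,I_3}=\gamma_{I_1I_2},\qquad \gamma_{I_1,I_3}*\gamma_{I_3I_4}=\gamma_{I_1,I_4}.
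\]
So \eqref{eq:hole} and \eqref{eq:defaw} are instances of \eqref{eq:AW}, and $\iota$ is well defined. Let the braid group on $n$ strands act on curves through the counterclockwise half twists $\sigma_i$, and on $\aw(n)$ through the $r_i$. By \eqref{eq:r}, $\iota$ is equivariant. We construct its inverse.

For $a\leq m\leq b$ with $a<b$, put $h_m=C_{[a,m-1],[m+1,b]}$ and $h'_m=C_{[m+1,b],[a,m-1]}$. We claim that
\begin{equation}\label{eq:move}
r_m(h_{m+1})=h_m,\qquad r_m(h'_m)=h'_{m+1}\qquad(a\leq m<b).
\end{equation}
For $m=a$ or $m=b-1$, the first equality is contained in \eqref{eq:r}. Otherwise, apply $r_m$ to the definition \eqref{eq:hole} of $h_{m+1}$. The result is the right side of \eqref{eq:known} for the sequence $([a,m-1],m,m+1,[m+2,b])$, hence it is $h_m$. The second equality follows from the first by the automorphism of $\aw(n)$ induced by $i\mapsto n+1-i$, which conjugates $r_i$ into $r_{n-i}$.

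Every non-contractible curve has the form $g\gamma_{[1,k]}$ for a braid $g$. The stabilizer of $\gamma_{[1,k]}$ is generated by the $\sigma_i$ with $i\neq k$ and, if $k<n$, by $\sigma_k\cdots\sigma_1\sigma_1\cdots\sigma_k$. This follows by cutting along the curve, see \cite{FM,Man}. These generators fix $C_{[1,k]}$; for the last one, use \eqref{eq:move} with $[a,b]=[1,k+1]$. Hence
\[
Y_{g\gamma_{[1,k]}}:=g\,C_{[1,k]}
\]
is a well defined equivariant family in $\aw(n)$, and $\iota(Y_\gamma)=C_\gamma$. By \eqref{eq:move}, $Y_{\gamma_I}=C_I$ for every interval, and $Y_{\gamma_{I,J}}=C_{I,J}$ when only one puncture lies between $I$ and $J$.

It remains to check that the $Y_\gamma$ satisfy the relations of the $C_\gamma$. A pair of disjoint curves is a braid translate of a pair of disjoint round curves, so the commutations hold. An ordered pair with intersection number two is a translate of $(\gamma_{IH},\gamma_{HJ})$, with $(I,H,J)$ consecutive and increasing. For this pair, \eqref{eq:AW} says that $Y_{\gamma_{I,J}}=C_{I,J}$. This is known if $|H|=1$. Thus \eqref{eq:AW} holds for every pair of curves that enclose just one common puncture.

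If $|H|>1$, write $H=H'\cup\{h\}$ with $h=\max H$. Relation \eqref{eq:aw4} gives
\[
C_{I,J}=-[C_{I,h},C_{hJ}]_q+C_IC_J+C_hC_{I,hJ}.
\]
By induction on $|H|$, each element on the right is $Y_\gamma$ for the corresponding curve $\gamma$. The curves $\gamma_{I,h}$ and $\gamma_{hJ}$ enclose only $h$ in common, so the right side is $Y_{\gamma_{I,J}}$.
\end{proof}

From now on we identify $\aw(n)$ with $\cA$. We denote by $\pi:\aw(n)\to\saw(n)$ the surjection $X_\gamma\mapsto\gamma$, and by $K$ its kernel.

\section{Central elements of $\aw(n)$}\label{sec:central}

\subsection{The defect of a product}

For a multicurve $a$, let $X_a$ be the product of the $X_\gamma$ over its components. Then $s(a)=X_a$ defines a linear section of $\pi$. The \emph{defect}
\[
D(x,y)=s(x)s(y)-s(xy)\ \in K
\]
is bilinear in $x,y\in\saw(n)$ and equivariant under mapping classes. Expanding $s(x)s(y)s(z)$ in two ways gives
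\begin{equation}\label{eq:cocycle}
s(x)D(y,z)-D(x,y)s(z)=D(xy,z)-D(x,yz).
\end{equation}

\begin{lem}\label{lem:step}
Let $\cJ\subset K$ be an ideal containing $D(\alpha,\beta)$ for all curves with $i(\alpha,\beta)\leq m$. Let $a,b$ be transverse multicurves such that each component of $a$ meets $b$ at most $m$ times. Then $D(a,b)$ and $D(b,a)$ lie in $\cJ$.
\end{lem}

\begin{proof}
Consider first a product of curves in general position, with at most $m$ crossings in total. If there is a crossing, choose two factors that cross and are as close as possible in the product. The factors between them are disjoint from both. So we can make the two factors adjacent and, modulo $\cJ$, replace them by their state sum. The number of crossings drops. By induction the product lies in $\operatorname{im}s+\cJ$.

Now multiply $X_b$ by the components of $a$, one at a time. The multicurves produced at each step meet the next component in the same points as $b$ does. Hence $X_aX_b$ and $X_bX_a$ lie in $\operatorname{im}s+\cJ$. Applying $\pi$ identifies their components in $\operatorname{im}s$ as $s(ab)$ and $s(ba)$.
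\end{proof}

The case $m=2$, $\cJ=0$ will be used repeatedly:
\begin{equation}\label{eq:zero}
\text{$D(a,b)=D(b,a)=0$ if each component of $a$ meets $b$ at most twice.}
\end{equation}
In particular the defect vanishes if $a$ and $b$ meet four times and form a bigon without punctures.

\begin{prop}\label{prop:four}
The ideal $K$ is generated by the $D(\alpha,\beta)$ with $i(\alpha,\beta)=4$.
\end{prop}

\begin{proof}
Let $\cJ$ be the ideal they generate. We show that $D(\alpha,\beta)\in\cJ$ by induction on $m=i(\alpha,\beta)$. Assume $m\geq6$, with the curves in minimal position.

Take a thin rectangle around an arc of $\alpha$ containing three consecutive intersection points. In it, $\beta$ consists of three parallel strands $t_1b_1$, $t_2b_2$, $t_3b_3$. Outside it, $\beta$ consists of three disjoint arcs in a disc. As $\beta$ is connected, we may number the strands so that these arcs are $t_1t_2$, $b_2b_3$ and $t_3b_1$.

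Replace the three strands by the segments $t_1b_2$, $t_2b_3$, $t_3b_1$. This produces two curves $\beta_1,\beta_2$ which cross twice. They meet $\alpha$ in $m_1$ and $m_2$ points, where $m_1,m_2$ are positive and even and $m_1+m_2=m$. Number them so that $m_1\geq m_2$. Then $m_1\leq m-2$ and $m_2\leq m-4$.

One smoothing of $\beta_1\cup\beta_2$ is $\beta$. Each of the other three has a single strand going through the rectangle, so it meets $\alpha$ in $m-2$ points. By \eqref{eq:two}, Lemma \ref{lem:step} and the induction hypothesis, it suffices to prove that $X_\alpha X_{\beta_1}X_{\beta_2}\in\operatorname{im}s+\cJ$. Modulo $\cJ$, we can replace $X_\alpha X_{\beta_1}$ by its state sum. Each term meets $\beta_2$ in $m_2+2\leq m-2$ points, and Lemma \ref{lem:step} applies again.

This completes the induction. By Lemma \ref{lem:step}, $\operatorname{im}s+\cJ$ is stable under multiplication by every $X_\alpha$, so it is the whole algebra. Since $K\cap\operatorname{im}s=0$, we get $K=\cJ$.
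\end{proof}

\subsection{Curves meeting four times}

A \emph{disc} is a closed disc in the sphere whose boundary avoids the punctures. It may contain no puncture. Consider a plane graph whose vertices are disjoint discs. Its \emph{medial diagram} is obtained from the boundary of a thin neighbourhood of the graph by inserting a crossing on each edge. The two smoothings of such a crossing correspond to deleting the edge and to contracting it. Contraction merges two discs along the edge.

Two curves $\alpha,\beta$ meeting four times on the sphere bound four bigons and two quadrilaterals. They form the medial diagram of a cycle $B_1,B_2,B_3,B_4$ whose vertices are the bigons. Suppose that a smoothing contracts $u$ of the edges $B_1B_2$, $B_3B_4$ and $v$ of the edges $B_2B_3$, $B_4B_1$. Then its weight is $q^{\pm(u-v)}$, where the sign depends only on which curve is on top.

\begin{lem}\label{lem:discs}
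The element $D(\alpha,\beta)$ depends only on the unordered set of four discs. It depends neither on the cycle joining them nor on the order of the two curves.
\end{lem}

\begin{proof}
Consider a plane complete graph on the four discs, with a face containing no puncture. Its medial diagram consists of three curves $a,b,c$. Any two of them cross twice, on a pair of opposite edges. By \eqref{eq:cocycle}, $D(ab,c)=D(a,bc)$.

We examine the four smoothings of $a\cup b$. Deleting both edges gives a curve $c^*$ such that $c^*\cup c$ is the medial diagram of the remaining $4$-cycle. Contracting both gives a curve that forms a bigon with $c$ in the empty face. The other two smoothings have two components, each meeting $c$ twice. By \eqref{eq:zero}, $D(ab,c)=q^{\varepsilon}D(c^*,c)$ with $\varepsilon=\pm1$.

In the same way $D(a,bc)=q^{\varepsilon}D(a,a^*)$. The exponent is the same because a rotation of the tetrahedron permutes $a,b,c$ cyclically. So $D(c^*,c)=D(a,a^*)$ for every ordering of the three curves. It follows that the three $4$-cycles of the graph give the same defect, in either order of their two curves.

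Now take any cycle $B_1,B_2,B_3,B_4$. Add an edge $B_1B_3$ running close to the path $B_1B_2B_3$ on one side, and an edge $B_2B_4$ running close to $B_2B_3B_4$ on the other side. We obtain a complete graph with an empty face. Its cycle $B_1,B_2,B_4,B_3$ depends only on the path $p=B_1B_2B_3B_4$. Hence the defect is a function $f(p)$ of any path of three edges contained in the cycle. Moreover $f$ is constant on the paths of three edges in the complete graph just built.

Collapse the discs to points. Draw them on a line, followed by the remaining punctures, so that $p$ is the straight path through the first four points. The braids preserving the set of these four points act transitively on the paths. They form a group generated by the $\sigma_j$ with $j\neq4$ and by $\sigma_4^2$ \cite{Man}. We check that $f(\sigma p)=f(p)$ for each generator $\sigma$.
\begin{itemize}
\item For $j\leq3$, the path $\sigma_jp$ lies in the complete graph above, for a suitable choice of sides.
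\item For $j\geq5$, we have $\sigma_jp=p$.
\item The paths $p$ and $\sigma_4^2p$ differ only in their last edges, which bound a disc around the fifth point. One arc $B_4B_1$ outside this disc closes both paths, and the two cycles share the path $B_4B_1B_2B_3$.
\end{itemize}
The argument is topological, so it also gives $f(g\sigma p)=f(gp)$ for every $g$ in the group. Therefore $f$ is constant.
\end{proof}

We may now define
\[
\Delta(B_1,B_2,B_3,B_4)=d^{-2}D(\alpha,\beta).
\]
This element is symmetric in its arguments, and it vanishes if one of the discs contains no puncture. In the next lemma we write $j$ for $B_j$. We write $jk$ for the disc $B_{jk}$ obtained by merging $B_j$ and $B_k$ along a given arc. The symbols $C_j$, $C_{jk}$, \dots\ denote the elements $C_\gamma$ for the boundaries of these discs.

\begin{lem}\label{lem:identities}
{\rm(i)} For five disjoint discs and two disjoint arcs joining $B_5$ to $B_3$ and to $B_4$,
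\begin{equation}\label{eq:A}
\Delta(1,2,3,45)-\Delta(1,2,4,35)=C_4\,\Delta(1,2,3,5)-C_3\,\Delta(1,2,4,5).
\end{equation}
For suitable arcs joining $B_1$ to $B_3$ and to $B_4$, we also have
\begin{equation}\label{eq:A2}
\Delta(1,2,3,45)-\Delta(1,2,4,35)=\Delta(14,2,3,5)-\Delta(13,2,4,5).
\end{equation}
{\rm(ii)} For six disjoint discs, with $B_3,B_4,B_5,B_6$ joined in a row in this order,
\begin{equation}\label{eq:B}
C_{456}\,\Delta(1,2,34,6)-\Delta(1,2,4,6)\,C_{3456}=C_6\,\Delta(1,2,3,56)-\Delta(1,2,3,5).
\end{equation}
The same identity holds with both products on the left taken in the opposite order.
\end{lem}

\begin{proof}
(i) Complete the two arcs to a plane complete bipartite graph with parts $\{B_1,B_5\}$ and $\{B_2,B_3,B_4\}$. Its medial diagram consists of three curves $a,b,c$, any two of which cross twice. We name them so that $a\cap b$ lies on the two edges at $B_4$, and $b\cap c$ on the two edges at $B_3$.

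Contracting both edges at $B_4$ turns $a\cup b$ into two curves, each meeting $c$ twice. This term has zero defect with $c$. The other three smoothings give
\[
d^{-2}D(ab,c)=-d\,C_4\Delta(1,2,3,5)+q^{\varepsilon}\Delta(1,2,3,45)+q^{-\varepsilon}\Delta(14,2,3,5)
\]
with $\varepsilon=\pm1$. By the rotational symmetry of the graph, $d^{-2}D(a,bc)$ is the same expression with $3$ and $4$ exchanged, and with the same $\varepsilon$.

Let $u$ be the left side of \eqref{eq:A}, let $g$ be its right side, and let $v$ be the right side of \eqref{eq:A2}. The equality $D(ab,c)=D(a,bc)$ reads $q^{\varepsilon}u+q^{-\varepsilon}v=dg$. The equality $D(cb,a)=D(c,ba)$ reads $q^{-\varepsilon}u+q^{\varepsilon}v=dg$. Since $q^4\neq1$, we get $u=v=g$.

(ii) Take $\alpha,\beta,\gamma$ as in Figure \ref{fig:row}. The punctures not contained in the six discs lie outside all three curves. Then $D(\alpha,\beta)=d^2\Delta(1,2,34,6)$ and $D(\gamma,\alpha)=d^2\Delta(1,2,4,6)$. We compute the right side of \eqref{eq:cocycle} for $(x,y,z)=(\gamma,\alpha,\beta)$.

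\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) ellipse (1.8 and 0.55);
\draw (-0.5,0) ellipse (2.6 and 0.95);
\draw (0,0) ellipse (0.55 and 1.95);
\node at (-2.4,0) {$B_3$}; \node at (-1.2,0) {$B_4$};
\node at (0,0) {$B_5$}; \node at (1.2,0) {$B_6$};
\node at (0,1.4) {$B_1$}; \node at (0,-1.4) {$B_2$};
\node at (0.7,1.6) {$\alpha$}; \node at (-2.6,0.9) {$\beta$};
\node at (-1.5,0.55) {$\gamma$};
\end{tikzpicture}
\caption{The curves $\alpha$, $\beta=\partial B_{3456}$ and $\gamma=\partial B_{456}$.}\label{fig:row}
\end{figure}

The union $\alpha\cup\beta$ is the medial diagram of the cycle $B_1,B_{34},B_2,B_6$. A smoothing meets $\gamma$ in four points. These can lie on one component only if both edges at $B_1$, or both edges at $B_2$, are contracted. In that case the smoothing forms an empty bigon with $\gamma$. So $D(\gamma,\alpha\beta)=0$ by \eqref{eq:zero}.

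The union $\gamma\cup\alpha$ is the medial diagram of the cycle $B_1,B_4,B_2,B_6$. By the same argument, a smoothing has zero defect with $\beta$ unless both edges at $B_4$ are contracted and at least one edge at $B_6$ is deleted. Three smoothings remain.
\begin{itemize}
\item If both edges at $B_6$ are deleted, the weight is $1$. The smoothing consists of $\partial B_6$ and a curve whose bigons with $\beta$ are $B_1,B_2,B_3,B_{56}$.
\item If one edge at $B_6$ is deleted, the weight is $q$ for one choice and $q^{-1}$ for the other. The smoothing is a curve whose bigons with $\beta$ are $B_1,B_2,B_3,B_5$.
\end{itemize}
Thus $d^{-2}D(\gamma\alpha,\beta)=-d\,C_6\Delta(1,2,3,56)+d\,\Delta(1,2,3,5)$, and \eqref{eq:B} follows. The triple $(\beta,\alpha,\gamma)$ gives the identity with the products reversed.
\end{proof}

Three special cases of \eqref{eq:B} will be used. If $B_3$ contains no puncture, then
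\begin{equation}\label{eq:B1}
[C_{456},\Delta(1,2,4,6)]=0.
\end{equation}
If $B_4$, respectively $B_5$, contains no puncture, we obtain after renumbering
\begin{gather}
C_{45}\,\Delta(1,2,3,4)=\Delta(1,2,3,4)\,C_{45}=C_4\,\Delta(1,2,3,45)-\Delta(1,2,3,5),\label{eq:B2}\\
C_{45}\,\Delta(1,2,34,5)-C_{345}\,\Delta(1,2,4,5)=C_5\,\Delta(1,2,3,5).\label{eq:B3}
\end{gather}

\subsection{Centrality}

\begin{prop}\label{prop:central}
The element $\Delta(B_1,B_2,B_3,B_4)$ depends only on the four sets $S_j=B_j\cap\cP$, and it is central in $\aw(n)$.
\end{prop}

\begin{proof}
Let $\gamma$ be a curve. Call an element \emph{$\gamma$-invariant} if it commutes with $C_\gamma$ and is fixed by the Dehn twist about $\gamma$. Such elements form a subalgebra, which contains $C_{\gamma'}$ for every curve $\gamma'$ disjoint from $\gamma$. Write $\Delta$ for $\Delta(B_1,B_2,B_3,B_4)$.

\emph{Step 1. If $\gamma$ misses the boundaries of the four discs, then $\Delta$ is $\gamma$-invariant.} The twist preserves each disc, so it fixes $\Delta$ by Lemma \ref{lem:discs}. If $\gamma$ lies in one of the discs, or has all four on one side, the cycle can be chosen so that its medial diagram misses $\gamma$. Otherwise one side of $\gamma$ contains one or two of the discs. Gather the other punctures on that side in a further disc. The commutation is then \eqref{eq:B2} or \eqref{eq:B1}.

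\emph{Step 2. If $\gamma$ meets each disc in at most one arc and misses at least one disc, then $\Delta$ is $\gamma$-invariant.} We use induction on the number of discs cut by $\gamma$. Let $B_3$ be a disc missed by $\gamma$. Write a cut disc as $B_{45}$, where $B_4$ and $B_5$ lie on opposite sides of $\gamma$ and $B_5$ lies on the side of $B_3$. Join $B_5$ to $B_3$ by an arc missing $\gamma$. Then \eqref{eq:A} expresses $\Delta(1,2,3,45)$ through $C_3$, $C_4$ and three elements $\Delta$ with fewer cut discs.

\emph{Step 3. Only the sets matter.} Draw a circle through all the punctures, so that the $B_j$ are thin neighbourhoods of disjoint arcs of this circle. The pure mapping class group is generated by the twists about the curves surrounding the chords between two punctures, drawn on one side of the circle \cite{FM}. Such a curve either can be taken inside one disc, or cuts at most two discs and misses the others. By Steps 1 and 2, $\Delta$ is fixed by the pure mapping class group. This group acts transitively on the systems of discs with given sets $S_j$.

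\emph{Step 4. Centrality.} Let $\gamma$ be any curve. By Step 3 we may choose the discs so that $\gamma$ misses $B_j$ if $S_j$ lies on one side of $\gamma$, and cuts it along one arc otherwise. Step 2 applies unless all four sets are split by $\gamma$. In that case write one of them as $S_4\cup S_5$, with $S_4$ and $S_5$ on opposite sides. Then \eqref{eq:A2} expresses $\Delta$ through three elements, each having $S_4$ or $S_5$ as an argument. Step 2 applies to each of them.
\end{proof}

We therefore write $\Delta(S_1,S_2,S_3,S_4)$ for disjoint subsets of $\cP$. By Proposition \ref{prop:four}, these central elements generate $K$.

\section{The special algebra $\saw(n)$ as a central quotient}\label{sec:main}

\subsection{The defining relations}

For $S\subset\{1,\dots,n\}$, let $C_S$ be the element attached to the curve that encloses $S$ and passes below the other punctures. These elements are computed from the generators by a recursion. If $S=I\cup J$ with $I<J$, and $H$ is the non-empty interval between $\max I$ and $\min J$, then $C_S$ is the right side of \eqref{eq:hole}. In this section $C_{ij}$, $C_{ijk}$, \dots\ have this meaning. For $1\leq i<j<k<\ell\leq n$, put
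\begin{equation}\label{eq:wx}
w_{ijk}=\Delta\bigl(i,j,k,\cP\setminus\{i,j,k\}\bigr),\qquad x_{ijk\ell}=\Delta(i,j,k,\ell).
\end{equation}
(The element $w_{ijk}$ is defined for all $i<j<k$, including $k=n$.) Expanding the sixteen smoothings gives
\begin{align}
w_{ijk}={}&C_{ik}C'_{ik}-q^{-2}C_{ij}^2-q^2C_{jk}^2+q^{-1}d\,C_{ij}(C_iC_j+C_kC_{ijk})+qd\,C_{jk}(C_jC_k+C_iC_{ijk})\nonumber\\
&-C_i^2-C_j^2-C_k^2-C_{ijk}^2-d^2C_iC_jC_kC_{ijk}+1,\label{eq:w}\\[.4em]
x_{ijk\ell}={}&C_{ik}C_{j\ell}-q^{-2}C_{ij}C_{k\ell}-q^2C_{i\ell}C_{jk}\nonumber\\
&+q^{-1}d\,(C_{ij}C_kC_\ell+C_iC_jC_{k\ell})+qd\,(C_{i\ell}C_jC_k+C_iC_\ell C_{jk})\nonumber\\
&-C_iC_{jk\ell}-C_jC_{ik\ell}-C_kC_{ij\ell}-C_\ell C_{ijk}-d^2C_iC_jC_kC_\ell+C_{ijk\ell},\label{eq:x}
\end{align}
where $C'_{ik}=-[C_{jk},C_{ij}]_q+C_iC_k+C_jC_{ijk}$. Up to a scalar, $w_{123}$ is the Casimir element of $\aw(3)$ that vanishes in $\saw(3)$.

\begin{thm}\label{thm:main}
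Let $n\geq3$ and $q^4\neq1$. The elements $w_{ijk}$ and $x_{ijk\ell}$ are central in $\aw(n)$, and $\pi$ induces an isomorphism
\[
\aw(n)\big/\bigl(w_{ijk},\,x_{ijk\ell}\bigr)\;\cong\;\saw(n).
\]
\end{thm}

\begin{proof}
Centrality is Proposition \ref{prop:central}. Let $\cJ\subset K$ be the ideal generated by the $w_{ijk}$ and $x_{ijk\ell}$. We must show that every $\Delta(S_1,S_2,S_3,S_4)$ lies in $\cJ$.

Fix distinct $i,j,k\neq0$, and put $R=\cP\setminus\{i,j,k\}$ and $f(E)=\Delta(i,j,k,E)$ for $E\subset R$. By \eqref{eq:B2}, $f(E)$ lies in the ideal generated by $f(E\cup\{\ell\})$ and $f(\{\ell\})$, for any $\ell\in R\setminus E$. We know that $f(R)\in\cJ$, and that $f(\{\ell\})\in\cJ$ for $\ell\neq0$. By descending induction, $f(E)\in\cJ$ whenever $0\in E$. Taking $\ell=0$ then gives $f(E)\in\cJ$ for all $E$.

For general non-empty sets, we use induction on the size of $S_1\cup S_2\cup S_3\cup S_4$. The right side of \eqref{eq:A} involves smaller unions, so
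\begin{equation}\label{eq:exchange}
\Delta(S_1,S_2,S_3,\{i\}\cup E)\equiv\Delta(S_1,S_2,\{i\},S_3\cup E)\pmod{\cJ}.
\end{equation}
Call a set \emph{good} if it is a singleton other than $\{0\}$. If two of the four sets are not good, one of them has at least two elements, and so contains some $i\neq0$. Applied to these two sets, \eqref{eq:exchange} increases the number of good sets. We finally reach three good sets, which is the case already treated.
\end{proof}

\subsection{The number of relations}

\begin{thm}\label{thm:optimal}
Any subset of $\aw(n)$ that generates $K$ as a two-sided ideal has at least $\binom n3+\binom n4$ elements.
\end{thm}

\begin{proof}
Let $T\subset\cP$ have four elements. Filling in the other punctures respects state sums. It therefore gives a morphism $\aw(n)\to\aw(3)$, which sends $\Delta(S_1,S_2,S_3,S_4)$ to $w_{123}$ if each $S_j$ meets $T$, and to $0$ otherwise.

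By \eqref{eq:AW}, there is a morphism $\aw(3)\to\kk[z]$ sending $C_\gamma$ to $z^{p}$, where $p$ is the number of punctures among $1,2,3$ enclosed by $\gamma$. By \eqref{eq:w}, it sends $w_{123}$ to $(1-z^2)^3$. Let $\psi_T$ be the composite of the two morphisms. We can define a linear form on $K$ by
\[
\lambda_T(y)=\frac{\psi_T(y)}{(1-z^2)^3}\bigg|_{z=1}.
\]
It satisfies $\lambda_T(ayb)=\eta(a)\lambda_T(y)\eta(b)$, where the character $\eta:C_\gamma\mapsto1$ does not depend on $T$. Hence the image of $\lambda=(\lambda_T)_T$ is spanned by the images of any generators of the ideal $K$.

For four distinct punctures, $\lambda_T(\Delta(a,b,c,e))$ is $1$ if $T=\{a,b,c,e\}$ and $0$ otherwise. So $\lambda$ is onto a space of dimension $\binom{n+1}4=\binom n3+\binom n4$.
\end{proof}

\begin{rmk}
The same argument shows that the number of relations in the classical theorem of \cite{CGPV} is optimal. We use the generators $P_{ij}$, $F_{ijk}$ and the central elements $w$, $x$ of that paper. For distinct $a,b,c,\ell$, consider the two morphisms $R(n)\to\mathbb C[z]$ given by the following values, all other generators being sent to $0$:
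\begin{align*}
\psi_{abc}:&\quad P_{aa},P_{bb},P_{cc}\mapsto z;\\
\psi_{abc\ell}:&\quad P_{aa},P_{bb},P_{cc}\mapsto z,\qquad P_{a\ell},P_{b\ell},P_{c\ell}\mapsto-z,\qquad P_{\ell\ell}\mapsto3z .
\end{align*}
The defining relations of $R(n)$ are checked at once. Both morphisms send each $w$ and each $x$ to a scalar multiple of $z^3$, since only the determinant term survives. The first is non-zero only on $w_{abc}$. Among the $x$'s, the second is non-zero only on $x_{abc\ell}$. Dividing by $z^3$ and setting $z=0$ gives $\binom n3+\binom n4$ independent linear forms, which play the role of the $\lambda_T$.
\end{rmk}

\section{The quotient by the Casimir elements}\label{sec:casimir}

The central elements of \cite{CFPR} are obtained from $w_{123}\in\aw(3)$ by coproduct maps, which double a puncture, and by automorphisms, which are mapping classes. They span the same space as the elements $\Delta(S_1,S_2,S_3,S_4)$ for which the $S_j$ form a \emph{partition} of $\cP$. We call the latter the \emph{Casimir elements}. Let $\overline{\aw}(n)$ be the quotient of $\aw(n)$ by all of them, let $\overline K$ be the image of $K$ in it, and put
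\[
\kappa=8-4d^2=-4(q^2+q^{-2}).
\]

\subsection{The sign characters}

A \emph{sign character} is a morphism $\aw(n)\to\kk$ of the form $C_\gamma\mapsto c(G)\in\{\pm1\}$, where $G\subset\{1,\dots,n\}$ is the set of punctures enclosed by $\gamma$.

\begin{lem}\label{lem:signs}
The sign characters are the maps $\phi_{T,\epsilon}$ given by
\[
c(G)=(-1)^{\binom{|G\cap T|}{2}}\prod_{i\in G}\epsilon_i,\qquad T\subset\{1,\dots,n\},\quad\epsilon\in\{\pm1\}^n .
\]
They vanish on all the Casimir elements. The value of $\phi_{T,\epsilon}$ on $x_{ijk\ell}$ is $\epsilon_i\epsilon_j\epsilon_k\epsilon_\ell\,\kappa$ if $i,j,k,\ell\in T$, and $0$ otherwise.
\end{lem}

\begin{proof}
For disjoint sets put $b(A,B)=c(A)c(B)c(AB)$. Relation \eqref{eq:AW} becomes
\[
b(A,B)\,b(B,E)+b(A,E)=1+b(A,BE)\,b(B,E)
\]
for all disjoint $A,B,E$. A sum of two signs determines these signs up to order. So the relation amounts to two conditions:
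\begin{itemize}
\item $b$ is multiplicative, that is, $b(A,BE)=b(A,B)b(A,E)$;
\item the number of minus signs among $b(A,B)$, $b(A,E)$, $b(B,E)$ is never two.
\end{itemize}
Join $i$ and $j$ when $b(i,j)=-1$. The second condition for singletons says that this graph is a disjoint union of complete graphs. Edges $ij$ and $k\ell$ in different components are excluded by taking $A=\{i,k\}$, $B=\{j\}$, $E=\{\ell\}$. So the edges are all the pairs in some set $T$, and $b(A,B)=(-1)^{|A\cap T||B\cap T|}$. Conversely, this $b$ satisfies both conditions. Setting $\epsilon_i=c(\{i\})$ gives the stated form of $c$.

Take a partition with $0\in S_4$. Put $b_{ij}=b(S_i,S_j)$ and $\theta=b_{12}b_{13}b_{23}$. Formula \eqref{eq:w}, with discs in place of the punctures $i,j,k$, gives the value
\[
d\,(1+\theta)(q^{-1}b_{12}+q\,b_{23}-d)
\]
for the Casimir element. It is zero, because $\theta=1$ forces all three $b_{ij}$ to be $1$.

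Each index occurs once in every monomial of \eqref{eq:x}, so for the last assertion we may assume that all $\epsilon_i$ are $1$. If one of the four indices is not in $T$, the character factors through the filling of that puncture, which kills $x_{ijk\ell}$. Otherwise $c$ takes the values $1,-1,-1,1$ on the subsets of $\{i,j,k,\ell\}$ of size $1,2,3,4$. Then \eqref{eq:x} gives $1-(d^2-2)-2d^2+4-d^2+1=\kappa$.
\end{proof}

For $n=4$ and $T=\{1,2,3,4\}$, the sixteen functions $c$ are, up to normalization, the exceptional trace functions of \cite{Luo}.

\subsection{Partitions into five sets}

Let $P=\{S_1,\dots,S_5\}$ be a partition of $\cP$ into non-empty sets. Let $\delta_i\in\overline{\aw}(n)$ be the element $\Delta$ of the four sets other than $S_i$. A curve is \emph{compatible} with $P$ if it splits none of the $S_i$.

\begin{lem}\label{lem:five}
Assume $\kappa\neq0$. The five elements $\delta_i$ generate the same ideal $I_P$. This ideal has a unit $e_P$, which is a central idempotent, and $\delta_i^2=\kappa^2e_P$. If $\gamma$ is compatible with $P$, then $C_\gamma e_P$ is central, has square $e_P$, and depends only on the set enclosed by $\gamma$.
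\end{lem}

\begin{proof}
Let $C_k$ and $C_{ij}$ be attached to any curves separating $S_k$, respectively $S_i\cup S_j$, from the other punctures. The Casimir elements vanish in $\overline{\aw}(n)$, so \eqref{eq:B2} and \eqref{eq:B3} give
\begin{equation}\label{eq:five}
C_{ij}\,\delta_i=-\delta_j,\qquad C_k\,\delta_j=-C_{\ell m}\,\delta_i
\end{equation}
whenever $\{i,j,k,\ell,m\}=\{1,\dots,5\}$. Hence the $\delta_i$ generate the same ideal.

Since the $\delta_i$ are central, $C_{ij}$ acts on $I_P$ as the operator $c_{ij}:a\delta_i\mapsto-a\delta_j$. This operator is an involution, commutes with all multiplications, and does not depend on the chosen curve. We have $c_{ij}c_{jk}=-c_{ik}$. By \eqref{eq:five}, $C_k$ acts as $c_k=c_{ij}c_{\ell m}$. It follows that
\[
c_{ij}=-c_ic_j,\qquad c_5=c_1c_2c_3c_4 .
\]

Now compute the action of $\delta_5$ from \eqref{eq:x}, with discs in place of the four punctures. A curve around two or three of $S_1,\dots,S_4$ acts as minus the product of the corresponding $c_i$. A curve around all four acts as $c_1c_2c_3c_4$. These are the values used at the end of the proof of Lemma \ref{lem:signs}, so $\delta_5$ acts as $\kappa c_5$. By symmetry, each $\kappa^{-2}\delta_i^2\in I_P$ acts as the identity of $I_P$. The lemma follows.
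\end{proof}

\subsection{The decomposition}

\begin{thm}\label{thm:casimir}
If $q^8\neq1$, there is an isomorphism of algebras
\[
\overline{\aw}(n)\;\cong\;\saw(n)\times\kk^{N},\qquad N=2^n\sum_{t=4}^{n}\binom nt .
\]
Its components are $\pi$ and the characters $\phi_{T,\epsilon}$ with $|T|\geq4$. In particular, the Casimir elements generate $K$ only for $n=3$.
\end{thm}

\begin{proof}
We have $\kappa\neq0$. The ideal $\overline K$ is the sum of the $I_P$, so it is generated by finitely many central idempotents. Therefore $\overline{\aw}(n)\cong\saw(n)\times\overline K$.

Let $e\in\overline K$ be a minimal non-zero element of the Boolean algebra generated by the $e_P$. We work in $\overline{\aw}(n)e$. Call $P$ \emph{live} if $e_Pe=e$. The five elements $\delta_i$ of a live partition are central with square $\kappa^2$, and those of any other partition are zero. We claim that
\begin{equation}\label{eq:claim}
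\text{each $C_\gamma$ is a central involution, which depends only on the set enclosed by $\gamma$.}
\end{equation}
If $\gamma$ is compatible with a live partition, this is Lemma \ref{lem:five}. Suppose that it is not.

By Theorem \ref{thm:main}, $\overline K$ is generated by the $x_{ijk\ell}$. So some partition made of four singletons and their complement is live. The curve $\gamma$ must split this complement. We obtain a partition of $\cP$ into six non-empty sets $S_1,\dots,S_6$, none of which is split by $\gamma$. Let $P_{ab}$ be the partition obtained by merging $S_a$ and $S_b$.

The three elements $\Delta$ in \eqref{eq:B2} belong to $P_{56}$, $P_{45}$ and $P_{46}$, in this order. Hence, if $P_{ab}$ is live, then $P_{ac}$ or $P_{cb}$ is live for every third index $c$. By assumption, $P_{ab}$ is not live when $S_a$ and $S_b$ lie on the same side of $\gamma$. Since some $P_{ab}$ is live, it follows that $P_{ab}$ is live whenever $S_a$ and $S_b$ lie on opposite sides.

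One side of $\gamma$ contains at most three of the six sets. After renumbering, there are three cases.
\begin{itemize}
\item This side contains only $S_4$. Then $\Delta(1,2,3,4)=0$, and \eqref{eq:B2} gives
\[C_\gamma\,\Delta(1,2,3,45)=\Delta(1,2,3,5).\]
\item It contains $S_4$ and $S_5$. Then $\Delta(1,2,3,45)=0$, and \eqref{eq:B2} gives
\[C_\gamma\,\Delta(1,2,3,4)=-\Delta(1,2,3,5).\]
\item It contains $S_3$, $S_4$ and $S_5$. Then $\Delta(1,2,34,5)=0$, and \eqref{eq:B3} gives
\[C_\gamma\,\Delta(1,2,4,5)=-C_5\,\Delta(1,2,3,5).\]
\end{itemize}
All the $\Delta$'s in these three displayed formulas belong to live partitions. They are central, have square $\kappa^2$, and depend only on their sets. In the last case, $C_5$ is attached to a curve compatible with the live partition $P_{36}$. This proves \eqref{eq:claim}.

Thus $\overline{\aw}(n)e$ is generated by finitely many commuting involutions. It is a finite product of copies of $\kk$, and each projection is a sign character. So $\overline K\cong\kk^N$, where $N$ is the number of sign characters of $\overline{\aw}(n)$ that do not vanish on $\overline K$. By Lemma \ref{lem:signs} and Theorem \ref{thm:main}, these are the $\phi_{T,\epsilon}$ with $|T|\geq4$, and they are pairwise distinct.
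\end{proof}

\begin{rmk}
The Casimir elements also fail to generate $K$ for $n\geq4$ when $q^4=-1$. To see this, define $\cA$ over $\Lambda=\mathbb C[q^{\pm1},(q^4-1)^{-1}]$. The proofs of Section \ref{sec:central} and of Theorem \ref{thm:main} remain valid over $\Lambda$. By Lemma \ref{lem:signs}, $\kappa^{-1}\phi_{T,\epsilon}$ is then a $\Lambda$-valued linear form on $K$. It kills the ideal of the Casimir elements, and it takes the value $\pm1$ on $x_{ijk\ell}$ for $i,j,k,\ell\in T$. Since $\cA=\operatorname{im}s\oplus K$, this form can be specialized at $q^4=-1$.
\end{rmk}

\section{Conclusion}

The presentation of $Z_n(\slt)$ as a central quotient of $R(n)$ has an exact counterpart for $\saw(n)$, with the same index set and the same minimal number of relations. The Casimir relations alone leave $N$ additional one-dimensional factors, with $N=16$ for $n=4$ and $N=192$ for $n=5$. On these factors each $x_{ijk\ell}$ takes the values $0$ or $\pm\kappa$.

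Theorems \ref{thm:main} and \ref{thm:optimal} include all roots of unity with $q^4\neq1$, provided that $\saw(n)$ is understood as the skein algebra. The interpretation inside $U_q(\slt)^{\otimes n}$ is claimed only for generic $q$. At $q^4=-1$ we have shown that the Casimir elements are insufficient, but we have not determined $\overline{\aw}(n)$.

The proof of Proposition \ref{prop:four} inverts nothing except $q$. Over any commutative ring, the skein algebra of a punctured sphere is therefore presented by its curves and by the state sums of the pairs that meet at most four times. It would be interesting to know whether the relations for pairs meeting at most twice again fall short only by central elements in positive genus. A natural next problem in genus zero is to find a linear basis and the full centre of $\aw(n)$.

\end{document}
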